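# Proximity Complexes for All Bregman Divergences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edelsbrunner and Wagner proved that Čech and Delaunay complexes have the homotopy type of the corresponding union of Bregman balls, provided the divergence comes from a function of Legendre type. We determine what happens without this hypothesis. The result for Čech complexes holds for every Bregman divergence. The result for Delaunay complexes holds exactly when the gradient has convex range. A completion of the Delaunay complex is always correct: the Čech complex collapses to it, whether or not the points are in general position.

We also find the exact cost of using Vietoris–Rips complexes for the two most common divergences. For $m$ points, the Čech radius exceeds the Vietoris–Rips radius by a factor of at most $\log_2 m$ for the Kullback–Leibler divergence, and at most $m-1$ for the Itakura–Saito divergence. Both factors are optimal.

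## 1 Introduction

Persistent homology describes a finite data set through the union of growing balls around its points. Computations replace this union by a simplicial complex, usually the Čech, the Delaunay, or the Vietoris–Rips complex. This paper asks when the replacement is justified if dissimilarity is measured by a Bregman divergence [7].

**The Legendre condition.** A Bregman divergence is generated by a strictly convex differentiable function $F$ on an open convex set $\Omega$. The function is of *Legendre type* if $\|\nabla F\|$ tends to infinity at the boundary of $\Omega$. In that case $\nabla F(\Omega)$ is convex [17, Theorem 26.5], and the gradient maps Bregman balls to convex sets. Edelsbrunner and Wagner [11] deduce that non-empty intersections of balls are contractible, which is the basis of their theory. The condition fails for power functions such as $\sum x_i^3$ on the probability simplex, and it is typically lost when the domain is restricted.

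**Related work.** The sequels [9, 10] to [11] study smallest enclosing spheres and metrics derived from the relative entropy. We know of no earlier version of the homotopy results beyond Legendre type. In Euclidean space, Bauer and Edelsbrunner [3] collapse the Čech complex to the Delaunay complex for points in general position, and ask whether their theory can do without that assumption. It is noted in [11] that their arguments carry over to functions of Legendre type.

The paper [11] also shows that Vietoris–Rips and Čech filtrations need not interleave. Its example uses the Kullback–Leibler divergence with exchanged arguments. In the usual order, the Čech radius is the capacity of a channel, and comparing a simplex with its faces is the input selection problem, for which Egger et al. [12] give additive, channel-dependent bounds. Closest to our bound is an entropy inequality of Bristiel and Caputo [6, Theorem 1.1], which implies it when the uniform input distribution achieves capacity; see also Gu and Polyanskiy [14]. Our task is to handle all other input distributions.

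**Results.**

1. For every Bregman divergence, non-empty intersections of balls are contractible, and the Čech filtration has the persistence diagram of the union of balls.
2. The Čech complex always collapses to a completed Delaunay complex. No general position is needed.
3. The Delaunay complex of [11] has the correct homotopy type for all data and radii if and only if $\nabla F(\Omega)$ is convex.
4. For the Kullback–Leibler divergence, any $m$ points include $k$ points whose Čech radius is at least $\ln k/\ln m$ times that of the whole set. This is optimal for all $2\le k\le m$.
5. For every decomposable divergence, the Čech radius of $m$ points is at most $m-1$ times their Vietoris–Rips radius. This is optimal for the Itakura–Saito divergence.

Results 1 to 3 give the exact range of validity of the main theorem of [11]. Results 4 and 5 are analogues of Jung's theorem.

**Outline.** Section 2 provides a substitute for the Legendre transform. Section 3 proves Results 1 to 3, and Section 4 proves Results 4 and 5. Section 5 lists open questions. Appendix A proves the entropy inequality behind Result 4.

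## 2 Bregman Divergences

Let $\Omega\subseteq\mathbb R^n$ be non-empty, open and convex, and let $F\colon\Omega\to\mathbb R$ be strictly convex and differentiable. The gradient is then continuous [17, Theorem 25.5]. The *divergence* and the *ball* are

$$D(x\|y)=F(x)-F(y)-\langle\nabla F(y),x-y\rangle,\qquad B(x;r)=\{y\in\Omega\mid D(x\|y)\le r\}.$$

**Jensen gap.** For $P=\{p_1,\dots,p_m\}\subseteq\Omega$ and a probability vector $\lambda$, set $c_\lambda=\sum\lambda_ip_i$ and $J(\lambda)=\sum\lambda_iF(p_i)-F(c_\lambda)\ge0$. Expanding the definitions gives the standard identity [2]

$$\sum\nolimits_i\lambda_iD(p_i\|y)=J(\lambda)+D(c_\lambda\|y).\tag{1}$$

The next lemma is classical for the relative entropy [13] and is known more generally [9, 16]. We include the proof to show that it needs no boundary condition.

**Radius Lemma.** *The minimum $\varrho(P)=\min_y\max_iD(p_i\|y)$ exists and equals $\max_\lambda J(\lambda)$. If $\lambda$ is a maximizer, then $D(p_i\|c_\lambda)=\varrho(P)$ whenever $\lambda_i>0$. Some maximizer is supported on an affinely independent subset of $P$.*

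*Proof.* By (1), $\max_iD(p_i\|y)\ge J(\lambda)$ for all $y$ and $\lambda$. At a maximizer, the derivative of $J$ toward the $i$-th vertex is $D(p_i\|c_\lambda)-J(\lambda)\le0$. By (1), the $\lambda$-average of these derivatives is zero. This proves the first two claims. For the third, $J$ is linear on the polytope of probability vectors with a given centroid, and the vertices of this polytope have affinely independent supports. ∎

**Averaging.** For functions of Legendre type, one can average points by averaging their gradients. In general, the average gradient need not be attained. The following variant of Bregman's projection inequality [7] supplies a replacement.

**Averaging Lemma.** *To points $y_1,\dots,y_k\in\Omega$ and a probability vector $t$ one can continuously assign a point $A=A(t;y_1,\dots,y_k)\in\Omega$ such that $A=y_j$ if $t_j=1$, and*

$$D(x\|A)\le\sum\nolimits_jt_jD(x\|y_j)\qquad\text{for all }x\in\Omega.\tag{2}$$

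*Proof.* Let $G(z)=\sum t_jD(z\|y_j)$. Let $w(z)=\min\{1,\operatorname{dist}(z,\mathbb R^n\setminus\Omega)\}$, which is positive and concave on $\Omega$. We define $A$ as the minimizer of $G/w$.

Suppose the $y_j$ range over a compact set $C\subseteq\Omega$ whose closed $\delta$-neighborhood lies in $\Omega$. By strict convexity and compactness, $D(z\|y)\ge\beta$ for some $\beta>0$ whenever $y\in C$ and $\|z-y\|=\delta$. By convexity, $G(z)\ge\beta\operatorname{dist}(z,C)/\delta$ outside the neighborhood. Hence $G/w$ tends to infinity as $z$ leaves the compact subsets of $\Omega$, uniformly in the parameters. So minimizers exist and stay in a compact set.

If $\kappa\ge0$ is the minimum value, then $G-\kappa w$ is strictly convex with minimum $0$. The minimizer is therefore unique, and hence continuous in the parameters. If $t_j=1$, it is $y_j$.

For $x\in\Omega$ and $z_s=A+s(x-A)$ with $0<s<1$, concavity gives

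$$G(z_s)\ge\kappa w(z_s)\ge(1-s)\kappa w(A)=(1-s)G(A).$$

Thus $\langle\nabla G(A),x-A\rangle\ge-G(A)$. Since $G-F$ is affine,

$$D(x\|A)=G(x)-G(A)-\langle\nabla G(A),x-A\rangle\le G(x).\qquad∎$$

## 3 Proximity Complexes

**Contractibility.** The first consequence is the central lemma of [11], now without the Legendre condition.

**Contractibility Lemma.** *Every non-empty intersection of Bregman balls is contractible. The balls may be infinite in number and may have different radii.*

*Proof.* Fix a point $c$ in the intersection. By (2), $A((1-t,t);y,c)$ lies in every ball that contains both $y$ and $c$. This is a contraction to $c$. ∎

**Čech complexes.** Let $X\subseteq\Omega$ be finite and non-empty, and let $r\ge0$. Write $U(X;r)=\bigcup_{x\in X}B(x;r)$. The nerve of these balls is

$$\text{Čech}(X;r)=\{\emptyset\ne P\subseteq X\mid\varrho(P)\le r\}.$$

Contractible intersections alone do not give a nerve theorem for closed covers. We therefore adapt the argument of Bauer, Kerber, Roll and Rolle for closed convex sets [4], with $A$ in place of convex combinations.

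**Čech Theorem.** *For every Bregman divergence, there are homotopy equivalences $U(X;r)\to|\text{Čech}(X;r)|$ that commute up to homotopy with the inclusions for $r\le r'$. In particular, the two filtrations have the same persistence diagram.*

*Proof.* Write $K=\text{Čech}(X;r)$, $U=U(X;r)$ and $B_x=B(x;r)$. Let $b_P$ be the barycenter of $P$ in $|K|$. Let $C_x\subseteq|K|$ consist of the points whose barycentric coordinate at $x$ is maximal. It is the union of those simplices of the barycentric subdivision whose vertices $b_P$ all satisfy $x\in P$.

Choose $r^+>r$ so that $\varrho$ takes no value in $(r,r^+]$ on subsets of $X$. Let $\varphi_x\colon\Omega\to[0,1]$ be continuous, equal to $1$ on $B_x$ and to $0$ outside $B(x;r^+)$. Normalizing $(\varphi_x)_{x\in X}$ gives a map $\Psi\colon U\to|K|$ with $\Psi(B_x)\subseteq C_x$.

For each $P\in K$, choose $y_P\in\bigcap_{p\in P}B_p$. On the subdivision, define $\Gamma(\sum t_Pb_P)=A(t;(y_P)_{P\in K})$. By (2), $\Gamma(C_x)\subseteq B_x$, so $\Gamma$ maps $|K|$ to $U$.

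The point $\Gamma\Psi(y)$ lies in every $B_x$ that contains $y$. Hence $A((1-t,t);y,\Gamma\Psi(y))$ is a homotopy in $U$ from the identity to $\Gamma\Psi$.

For the other composition, consider a simplex of the subdivision given by a chain with smallest member $P$. Both $\Psi\Gamma$ and the identity map it into $\bigcap_{x\in P}C_x$. This set is a cone with apex $b_P$, and it can only shrink when we pass to a face. Two maps carried by such a family of contractible sets are homotopic, by the Carrier Lemma [5, Lemma 10.1].

Finally, for $r\le r'$ and $y\in U$, the supports of $\Psi_r(y)$ and $\Psi_{r'}(y)$ lie in a common simplex of $\text{Čech}(X;r')$. The two maps are thus linearly homotopic. ∎

*Other domains.* For finite $X$, both results extend to any convex subset $\Omega$ of a normed space, if $F$ is continuous and strictly convex and $\nabla F$ is a norm-continuous choice of subgradients. Such a choice gives the one-sided directional derivatives, which is all the Radius Lemma uses. In the Averaging Lemma, take $w=1$ and minimize over $\operatorname{conv}(X\cup\{y_1,\dots,y_k\})$. The same calculation gives (2) for $x\in X$. Continuity follows from uniqueness and the compactness of the simplex of coefficients.

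Differentiability cannot be dropped. For $F(x)=x^2+|x|$, with subgradient $1$ at the origin, $B(-1;1)=[-2,0)$ and $B(1;1)=[0,2]$ are disjoint but have a connected union.

**Delaunay complexes.** The Delaunay complex of [11] is the nerve of the balls clipped to their Voronoi domains. In terms of the set $M_0=\{(D(x\|y))_{x\in X}\mid y\in\Omega\}\subseteq\mathbb R^X$, it is

$$\mathrm{Del}(X;r)=\{\emptyset\neq P\subseteq X\mid \text{some }u\in M_0\text{ has }u_p=\min\nolimits_xu_x\le r\text{ for all }p\in P\}.$$

We define the *completed Delaunay complex*, $\overline{\mathrm{Del}}(X;r)$, by the same formula with $M=\operatorname{conv}M_0$ in place of $M_0$.

Each $u\in M$ is the restriction to $X$ of $F$ minus an affine function. So every simplex of the completion lies in a lower face of the convex hull of the lifted points $(x,F(x))$, and generically it has dimension at most $n$. By (2), $P$ belongs to $\text{Čech}(X;r)$ iff some $u\in M$ has $u_p\le r$ for all $p\in P$. In particular, the completion is a subcomplex of the Čech complex.

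**Collapsing Theorem.** *For every Bregman divergence, every finite $X$, and every $r\geq 0$, the complex $\text{Čech}(X;r)$ collapses to $\overline{\mathrm{Del}}(X;r)$.*

The proof removes simplices in the order in which they disappear when the balls shrink to their clipped versions. Attali and Lieutier [1] obtain collapses from shrinking covers in a related Euclidean setting.

*Proof.* Choose a witness in $M$ for each simplex of each complex, and replace $M$ by the convex hull of these witnesses. Neither complex changes, and $M$ is now compact. For a Čech simplex $P$, consider the triples $(u,s,t)$ with

$$u\in M,\qquad 0\le s\le u_x\ \ (x\in X),\qquad u_p\le t\le r\ \ (p\in P).$$

They form a non-empty compact convex set. Minimize the pair $(t-s,\|(u,s,t)\|^2)$ lexicographically. Call the unique minimizer $\omega(P)$ and the minimum $g(P)$. If $P\subseteq Q$, then $g(P)\le g(Q)$, and equality implies $\omega(P)=\omega(Q)$. Moreover, $P\in\overline{\mathrm{Del}}(X;r)$ iff $t=s$ at $\omega(P)$.

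Suppose $t>s$ at $\omega(P)$. Then $s=\min_xu_x$. Let $v$ be the first point, in a fixed order of $X$, with $u_v=s$. We have $P\ne\{v\}$, or else $t$ could be lowered. The constraint $u_v\le t$ is slack at $\omega(P)$, so by convexity, adding or deleting it does not change the minimizer. Hence $P\setminus\{v\}$ and $P\cup\{v\}$ are Čech simplices with the same $\omega$, and therefore the same $v$. This partitions the simplices outside the completion into pairs.

Remove the pairs in order of decreasing $g$, breaking ties by decreasing dimension. Consider a pair $(P,P\cup\{v\})$ and any other proper coface $Q$ of $P$. Either $g(Q)>g(P)$, or $Q$ has the same $\omega$ and $v$ and belongs to a pair of higher dimension. In both cases $Q$ has already been removed. Every removal is thus an elementary collapse. ∎

The completed filtration therefore always has the correct persistence diagram. We now decide when the completion is needed.

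**Delaunay Theorem.** *The following are equivalent:*

- *(a) $\nabla F(\Omega)$ is convex;*
- *(b) $\mathrm{Del}(X;r)=\overline{\mathrm{Del}}(X;r)$ for all $X$ and $r$;*
- *(c) $\mathrm{Del}(X;r)$ has the homotopy type of $U(X;r)$ for all $X$ and $r$.*

*Proof.* Assume (a). Given a convex combination $\sum t_jD(\cdot\|y_j)$, choose $y$ with $\nabla F(y)=\sum t_j\nabla F(y_j)$. The combination exceeds $D(\cdot\|y)$ by a constant, which is non-negative, as we see by evaluating at $y$. This gives (b). The two previous theorems show that (b) implies (c).

Now suppose (a) fails, so $n\ge2$. The gradient is continuous and injective, so $\Omega^*=\nabla F(\Omega)$ is open by invariance of domain. Some point outside $\Omega^*$ lies between two points of $\Omega^*$. After subtracting an affine function and applying a rigid motion, we may assume

$$0\notin\Omega^*,\qquad F(0)=0,\qquad\nabla F(0)=\alpha e_n,\qquad-\beta e_n\in\Omega^*,$$

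with $\alpha,\beta>0$. Near the origin, the zero set of $F$ is a graph $\{(v,-g(v))\mid v\in\mathbb R^{n-1}\}$ with $g(v)=o(\|v\|)$. Strict convexity gives $g(v)>0$ for $v\ne0$.

Let $v_1,\dots,v_n$ span a simplex in $\mathbb R^{n-1}$ with $0$ in its interior. Let $X$ consist of the origin and the points $(\varepsilon v_i,-g(\varepsilon v_i))$. These are the vertices of an $n$-simplex. After scaling by $1/\varepsilon$, each facet converges to a non-degenerate simplex in the horizontal hyperplane. So for small $\varepsilon$, every outer facet normal is close to $e_n$ or to $-e_n$, and has a positive multiple in $\Omega^*$.

Since $F$ vanishes on $X$, the points of $X$ that minimize $D(x\|y)$ are those that maximize $\langle\nabla F(y),x\rangle$. Hence every facet belongs to $\mathrm{Del}(X;r)$ for large $r$. The full simplex never does, because $0\notin\Omega^*$. So for large $r$, the Delaunay complex is an $(n-1)$-sphere, while $U(X;r)$ is contractible by the Čech Theorem. ∎

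**Examples.** The squared Euclidean distance satisfies (a). Thus the Euclidean Čech complex collapses to the Delaunay complex for every finite set, degenerate or not.

In contrast, take $F=\frac13\sum x_i^3$ on the open standard triangle. In suitable coordinates, its gradient is $(x_1^2-x_3^2,\,x_2^2-x_3^2)$. The closure of the range contains $(1,0)$ and $(0,1)$ but not their midpoint. For this divergence, the Delaunay complex can show a loop that the union of balls does not have.

## 4 Interleaving

Write $\varrho^{\rm Rips}(P)$ for the maximum of $\varrho$ over the edges of $P$, and $\mathrm{Rips}(X;r)$ for the complex of simplices with $\varrho^{\rm Rips}\le r$. It contains $\text{Čech}(X;r)$. We look for the best inclusion in the other direction.

**Kullback–Leibler divergence.** Let $F(x)=\sum(x_l\ln x_l-x_l)$ on the positive orthant. Then

$$D(x\|y)=\sum\nolimits_ly_l\,\phi(x_l/y_l),\qquad\phi(t)=t\ln t-t+1.$$

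By the Radius Lemma, restricting $F$ to the standard simplex does not change $\varrho$.

**Jung Theorem for the Relative Entropy.** *Let $P$ have $m$ points and let $2\le k\le m$. Some subset $Q\subseteq P$ of $k$ points satisfies*

$$\frac{\varrho(Q)}{\ln k}\ \ge\ \frac{\varrho(P)}{\ln m}.$$

*In particular, $\varrho(P)\le\log_2m\cdot\varrho^{\rm Rips}(P)$. The constants are optimal for all $m$ and $k$.*

The proof rests on the following inequality, which we prove in Appendix A. For uniform $\lambda$, it is contained in [6, 14]. Set $h(t)=-t\ln t$, and for probability vectors $q\in\mathbb R^m$ define

$$f_a(q)=\sum\nolimits_i\big[a_i\,h(1-q_i)-h(q_i)\big].$$

**Entropy Lemma.** *Let $m\ge3$, and let $\lambda$ be a probability vector with $0<\lambda_i\le1-1/e$ for all $i$. There are $a_1,\dots,a_m\ge1$ such that $f_a\ge0$ on the standard simplex and $f_a(\lambda)=0$.*

For any $a$ and any interior point $\lambda$, let $T_\lambda$ be the affine function on the simplex that is tangent to $f_a$ at $\lambda$. Direct calculation gives

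$$f_a(q)-T_\lambda(q)=\sum_i\lambda_i\,\phi\Big(\frac{q_i}{\lambda_i}\Big)-\sum_ia_i(1-\lambda_i)\,\phi\Big(\frac{1-q_i}{1-\lambda_i}\Big).\tag{3}$$

*Proof of the theorem.* By induction, it suffices to treat $m\ge3$ and $k=m-1$. Let $\lambda$ maximize $J$, and write $c=c_\lambda$ and $\varrho=\varrho(P)>0$. If some $\lambda_i$ vanishes, then deleting $p_i$ preserves $\varrho$. So assume all $\lambda_i$ are positive, in which case $D(p_i\|c)=\varrho$ for all $i$. Set

$$c^i=\frac{c-\lambda_ip_i}{1-\lambda_i},\qquad\delta_i=D(c^i\|c).$$

Apply (1) with $y=c$ to the normalized weights on $P\setminus\{p_i\}$. This gives

$$0\le\varrho-\delta_i\le\varrho(P\setminus\{p_i\}).\tag{4}$$

We first check that $\lambda_i\le1-1/e$, a known property of optimal input distributions [15]. The function $\phi(1+t)/t^2=\int_0^1\frac{1-s}{1+st}\,ds$ decreases for $t\ge-1$. Put $\kappa=\lambda_i/(1-\lambda_i)$. If $p_{il}/c_l=1+t$, then $c^i_l/c_l=1-\kappa t$, and

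$$\phi(1-\kappa t)\ge t^2\phi(1+\kappa)\ge\phi(1+t)\,\phi(1+\kappa).$$

Multiplying by $c_l$ and summing over $l$ gives $\varrho\ge\delta_i\ge\phi(1+\kappa)\varrho$. Hence $1+\kappa\le e$, as claimed.

Take $a$ from the Entropy Lemma. Then $T_\lambda=0$, so the right side of (3) is non-negative. For each coordinate $l$, substitute $q_i=\lambda_ip_{il}/c_l$, multiply by $c_l$, and sum over $l$. The result is

$$\varrho\ \ge\ \sum\nolimits_ia_i(1-\lambda_i)\,\delta_i.\tag{5}$$

To bound the total weight in (5), we evaluate $f_a$ at other points. Exchanging two coordinates of $\lambda$ cannot decrease $f_a$, so

$$(a_i-a_j)\big(h(1-\lambda_j)-h(1-\lambda_i)\big)\ge0.$$

Since $h(1-t)$ is strictly increasing on $[0,1-1/e]$, we get $(a_i-a_j)(\lambda_i-\lambda_j)\le0$. Summing over all pairs gives $\sum a_i\lambda_i\le\frac1m\sum a_i$. Using next that $f_a\ge0$ at the uniform vector, we obtain

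$$\sum_ia_i(1-\lambda_i)\ \ge\ \Big(1-\frac1m\Big)\sum_ia_i\ \ge\ \frac{\ln m}{\ln m-\ln(m-1)}.$$

By (5), some $\delta_i$ is at most $\varrho\,(1-\ln(m-1)/\ln m)$, and (4) gives the bound.

For optimality, let the points approach the $m$ vertices of the standard simplex. Then $J$ converges uniformly to the entropy of $\lambda$, so $\varrho(Q)\to\ln|Q|$ for every non-empty subset $Q$. ∎

For distributions on $n\ge2$ outcomes, an affinely independent set has at most $n$ points. The Radius Lemma therefore yields

$$\text{Čech}(X;r)\subseteq\mathrm{Rips}(X;r)\subseteq\text{Čech}(X;r\log_2n),$$

and the factor is optimal. Homology in degree $j$ depends only on simplices with at most $j+2$ vertices. So the two persistence modules in degree $j$ are interleaved with factor $\log_2(j+2)$, independently of $n$.

The theorem also has a meaning in information theory, since $\max J$ is the capacity of the channel with rows $P$. Every finite channel with $m$ inputs retains at least the fraction $\ln k/\ln m$ of its capacity on some $k$ inputs. Rows with zero entries are covered by continuity.

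**Decomposable divergences.** Call $F$ *decomposable* if $F(x)=\sum_lF_l(x_l)$ with convex $F_l$. The Itakura–Saito divergence is the case $F_l=-\ln$.

**Jung Theorem for Decomposable Divergences.** *If $F$ is decomposable and $P$ has $m\ge2$ points, then $\varrho(P)\le(m-1)\,\varrho^{\rm Rips}(P)$. For the Itakura–Saito divergence in $\mathbb R^m$, the factor is optimal.*

*Proof.* We may assume all $\lambda_i>0$. Let $J_{ij}$ be the Jensen gap of $p_i,p_j$ with weights proportional to $\lambda_i,\lambda_j$. Since $\sum_{i<j}(\lambda_i+\lambda_j)=m-1$, it suffices to prove

$$J(\lambda)\le\sum\nolimits_{i<j}(\lambda_i+\lambda_j)J_{ij}.$$

Both sides are linear in $F$ and vanish for affine $F$. They involve only finitely many values of each $F_l$. By piecewise linear interpolation, it is enough to consider $F(x)=\max\{0,x_l-b\}$.

Set $z_i=\lambda_i(p_{il}-b)$. The left side is the smaller of $\sum_{z_i>0}z_i$ and $\sum_{z_j<0}|z_j|$. The right side is the sum of $\min\{z_i,|z_j|\}$ over all pairs with $z_i>0>z_j$. The inequality holds because the minimum of two non-negative numbers is subadditive in each argument.

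For optimality, let $p_i$ have $i$-th coordinate $T$ and all other coordinates $1$. Then $J(\lambda)=\sum_i\ln(1+\lambda_i(T-1))-\ln T$. Any $k$ of these points have $\varrho=(k-1)\ln T+O(1)$ as $T\to\infty$. ∎

## 5 Discussion

The Čech construction and the completed Delaunay construction are correct for every Bregman divergence. The Vietoris–Rips construction is within a dimension-independent factor in each homological degree for every decomposable one. Our arguments leave the following questions open.

- The collapses in [3] pass through the Delaunay–Čech complex and continue to the Wrap complex. We have removed general position only for the collapse from Čech to Delaunay. Can the whole sequence be treated in the same way?
- Which non-decomposable divergences admit an interleaving? In particular, does the factor $\log_2m$ hold for the quantum relative entropy?

## Appendix A: Proof of the Entropy Lemma

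We choose $a$ so that $f_a$ has a critical zero at $\lambda$, show that this is a local minimum, and then show that it is global.

Let $\lambda$ be an interior point of the standard simplex, with $m\ge3$ and largest coordinate $\lambda_1$. Write $\sigma=1-\lambda_1$, $\ell(t)=-\ln(1-t)$ and $\ell_i=\ell(\lambda_i)$. For $j\ge2$, we have $\lambda_j<\sigma$ and $\lambda_j<\frac12$. Since $f_a$ vanishes at the vertices, (3) shows that $T_\lambda(e_j)\le0$ is equivalent to

$$a_j(1-\lambda_j)+\sum\nolimits_{i\ne j}a_i(\ell_i-\lambda_i)\le-\ln\lambda_j,\tag{V$_j$}$$

with equality iff $T_\lambda(e_j)=0$.

**Step 1: the coefficients.** *If $\lambda_1\le1-1/e$, there are $a_i\ge1$ with equality in every $(\mathrm V_j)$.*

The left side of $(\mathrm V_j)$ is $a_j(1-\ell_j)+\sum_ia_i(\ell_i-\lambda_i)$. So it suffices to have equality in $(\mathrm V_1)$ and, for $j\ge2$,

$$(a_j-1)(1-\ell_j)=(a_1-1)(1-\ell_1)+\ln\Big(1+\frac{(\sigma-\lambda_j)(\lambda_1-\lambda_j)}{\lambda_j(1-\lambda_j)}\Big).\tag{6}$$

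Here $1-\ell_1\ge0$ and $1-\ell_j\ge(1-2\lambda_j)/(1-\lambda_j)>0$. Thus (6) defines $a_j\ge1$ as a non-decreasing function of $a_1\ge1$.

At $a_1=1$, the bounds $\ln(1+t)\le t$ and $\lambda_1-\lambda_j\le1-2\lambda_j$ give $a_j\le\sigma/\lambda_j$. The left side of $(\mathrm V_1)$ is then at most

$$\sigma+\sigma\sum_{j\ge2}\Big(\frac{\ell(\lambda_j)}{\lambda_j}-1\Big)\le\ell(\sigma)=-\ln\lambda_1,$$

because $\ell(t)/t-1=t/2+t^2/3+\cdots$ is superadditive. As $a_1\to\infty$, the left side tends to infinity. The intermediate value theorem completes the step.

**Step 2: the Hessian.** *Let $\lambda$ be any interior point. If all $a_i\ge1$ and all $(\mathrm V_j)$ hold, then the Hessian of $f_a$ at $\lambda$ is positive definite along the simplex.*

In this step, $j$ ranges over $2,\dots,m$. Keeping only the terms with indices $1$ and $j$ in $(\mathrm V_j)$, and using $a_1\ge1$, we get

$$a_j(1-\lambda_j)\le\ln\frac\sigma{\lambda_j}+1-\sigma<\frac{\sigma(1-\lambda_j)}{\lambda_j}.$$

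Set $y_j=a_j\lambda_j/(1-\lambda_j)$ and $Y=\sigma/(1-\sigma)$. Then

$$y_j<\frac\sigma{1-\lambda_j}\le\min\{1,Y\}.\tag{7}$$

Let $\pi_j=\lambda_j/\sigma$, $\bar y=\sum\pi_jy_j$ and $W=\big(\sum\pi_j/(1-y_j)\big)^{-1}$. For a vector $v$ with coordinate sum zero, the Cauchy–Schwarz inequality bounds the Hessian form by

$$\frac{Y-a_1}\sigma v_1^2+\sum_j\frac{1-y_j}{\lambda_j}v_j^2\ \ge\ \frac{W+Y-a_1}\sigma v_1^2.$$

If $v_1=0$ and $v\neq0$, the left side is positive by (7). It remains to prove $W+Y>a_1$.

The function

$$\nu(t)=\frac{(1-t)(\ell(t)-t)}{t^2}=\frac12-\sum_{i\ge1}\frac{t^i}{(i+1)(i+2)}$$

is positive and decreasing on $(0,1)$. Dividing $(\mathrm V_1)$ by $\sigma$ gives

$$a_1-1\le Y\nu(\sigma)-\sum\pi_jy_j\,\nu(\lambda_j)\le\nu(\sigma)(Y-\bar y)\le\tfrac12(Y-\bar y).\tag{8}$$

Let $y=y_k$ be the largest of the $y_j$, and put $d=y-\bar y$, so that $0\le d\le(1-\pi_k)y$. Since $1/(1-y_j)\le1+y_j/(1-y)$, we have

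$$W\ge\frac{1-y}{1-d}\ge(1-y)(1+d).\tag{9}$$

By (7),

$$Y>y\,\frac{1-\lambda_k}{1-\sigma}=y+yY(1-\pi_k)\ge y+Yd\ge y+yd.\tag{10}$$

Combining (8), (9) and (10) gives

$$W+Y-a_1\ \ge\ \tfrac12(Y-y)+d\big(\tfrac12-y\big)\ >\ \tfrac12d(1-y)\ \ge\ 0.$$

**Step 3: from local to global.** Take $a$ from Step 1. Then $T_\lambda=0$, so $\lambda$ is a critical zero of $f_a$. Write $f_a=N-S$ with

$$N(q)=\sum_i(a_i-1)h(1-q_i),\qquad S(q)=\sum_i\big[h(q_i)-h(1-q_i)\big].$$

We have $N\ge0$, and $S$ vanishes at the vertices. In the interior,

$$S(q)=\sum_jq_j\ln\frac{\prod_{i\ne j}(1-q_i)}{q_j}>0,$$

because $\prod_{i\ne j}(1-q_i)>1-\sum_{i\ne j}q_i$ when there are at least two factors.

For $\varepsilon>0$, consider $R_\varepsilon=S/(N+\varepsilon)$. Let $\mu$ be an interior critical point, with value $\theta>0$. Then $\theta(N+\varepsilon)-S$ has a critical zero at $\mu$. For $a_i'=1+\theta(a_i-1)$, the function $f_{a'}=\theta N-S$ thus has the constant tangent $-\theta\varepsilon$ at $\mu$. By Step 2, its Hessian at $\mu$ is positive definite. The Hessian of $R_\varepsilon$ at $\mu$ is a negative multiple of it. So every interior critical point of $R_\varepsilon$ is a non-degenerate local maximum.

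Follow the ascending gradient flow of $R_\varepsilon$ along the simplex, starting at any interior point. Since $R_\varepsilon$ is continuous on the closed simplex and vanishes at the vertices, all coordinates stay bounded away from $1$. In that region, $(N+\varepsilon)\,\partial_iR_\varepsilon=-\ln q_i+O(1)$. A smallest coordinate therefore satisfies

$$(N+\varepsilon)\,\dot q_i\ \ge\ \frac1m\ln\frac1{mq_i}-O(1),$$

which is positive when $q_i$ is small. Hence the trajectory stays in a compact subset of the interior. It accumulates at a critical point, and converges to it because that point is attracting.

The basins of attraction are open and disjoint, and they cover the connected interior. So $R_\varepsilon$ has exactly one interior critical point, and this point is its global maximum.

Finally, $N(\lambda)=S(\lambda)>0$, and by Step 2, $\lambda$ is a non-degenerate critical point of $R_0=S/N$. By the implicit function theorem, $R_\varepsilon$ has critical points $\lambda_\varepsilon\to\lambda$ as $\varepsilon\to0$. For every $q$,

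$$S(q)\le R_\varepsilon(\lambda_\varepsilon)\,(N(q)+\varepsilon)\longrightarrow N(q).$$

Thus $f_a\ge0$. ∎
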